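# Smooth or rough? Optimal tests for differentiability of the paths in functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a test for the hypothesis that a random process has $s$ derivatives, based on $n$ curves observed with errors at $p$ points each, and we determine the minimax separation rate up to constants. For dense designs this rate is faster than $n^{-1/2}$, and it can be polynomially faster for Gaussian processes than under moment conditions alone. The same test is rate optimal against Matérn components of unknown fractional smoothness.

For Gaussian data with a sufficiently regular covariance kernel, roughness which escapes the test is too weak to affect inference: conditionally on acceptance, the $\sqrt n$ central limit theorem for the derivative of the mean function remains valid. We also find the optimal rate for estimating the roughness, and show that under a random design two points per curve suffice for testing.

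## 1 Introduction

Which methods may be applied to a sample of curves depends on whether the curves have derivatives. Berger and Holzmann [4] show that the $s$th derivative of the mean function can be estimated at the rate $n^{-1/2}$, with a Gaussian limit in the supremum norm, if the paths have smoothness above $s$. For rougher paths the minimax rate is slower. To decide between the two cases they plot estimates of the two one-sided derivatives of the covariance kernel on the diagonal. Both of their data sets appear to be rough, and they leave the construction of a formal test open.

In this paper we construct such a test and find the smallest roughness that any test can detect. Consider first derivatives, and let the covariance kernel have smoothness $\gamma>2$ on either side of the diagonal. The expected quadratic variation $\theta$ of the process vanishes exactly if the process is differentiable. We prove that the minimax separation rate for testing $\theta=0$ is

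$$
p^{-(\gamma-1)}+(np^2)^{-\frac{\gamma-1}{2\gamma+1}}+
\begin{cases} n^{-1/2}p^{-5/8} & \text{for Gaussian processes,}\\ n^{-1/2}p^{-4/7} & \text{under moment conditions.}\end{cases} \tag{1}
$$

For estimating $\theta$, the last term becomes $n^{-1/2}p^{-1/4}$ and $n^{-1/2}$, respectively. Thus in dense designs roughness can be detected at a much smaller size than the worst-case error of any estimator.

Minimax theory for the mean, the covariance and the principal components of functional data takes smoothness assumptions as its starting point [3, 6, 11, 18]. Mohammadi and Panaretos [15] accommodate rough paths by smoothing the covariance on one side of the diagonal, and [16] uses this to estimate diffusion coefficients. Golovkine, Klutchnikoff and Patilea [10] estimate local Hölder exponents from noisy curves. For a single path, smoothness is estimated in [5, 8, 12], the presence of a Brownian component is tested in [1], and Gloter and Jacod [9] obtain the rate $p^{-1/4}$ for estimating volatility under noise. We are not aware of earlier separation rates for testing differentiability in functional data.

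The criterion on the diagonal is taken from [4]. Our statistic combines generalized quadratic variations [12], pre-averaging [13] and bias cancellation across scales [19]. Its weights remove the local polynomial part of each individual curve, which makes its variance under the hypothesis very small. The exponent $4/7$ is attained by a process whose energy in each frequency band is random.

Section 2 contains the test, the upper and lower bounds, the central limit theorem after testing, and the results for random designs. Section 3 concludes, and the proofs are in Section 4.

We use the following notation. As in [4], $\mathcal H(\gamma,L)$ is the ball of radius $L$ for the Hölder norm $\|\cdot\|_{\mathcal H,\gamma}$, and $\mathcal P(\beta,L)$ is the class of processes with $\mathbb E\|Z\|_{\mathcal H,\beta}^2\le L$. For a finite signed measure $\lambda$ we write $\lambda(F)=\int F\,d\lambda$, and $\|\lambda\|$ is its total variation. For a random variable, $\|\cdot\|_k$ is the $L_k$-norm. Constants $c,C>0$ may change between lines. They depend on the fixed parameters of the problem, but not on $n$, $p$, the bandwidths or the underlying law.

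## 2 Optimal rates for testing differentiability

We observe

$$
Y_{ij}=\mu(x_j)+Z_i(x_j)+\varepsilon_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,p. \tag{2}
$$

The rows are independent and identically distributed. The $Z_i$ are copies of a centered process $Z$ on $[0,1]$ with continuous paths and covariance kernel $\Gamma$. The errors are centered, independent, and independent of the processes. The mean $\mu$ is arbitrary unless stated otherwise.

**Assumption 1 (Design).** The points $x_j\in[0,1]$ satisfy $x_1\le C_d/p$, $1-x_p\le C_d/p$ and $1/(C_dp)\le x_{j+1}-x_j\le C_d/p$.

This includes the designs generated by densities in [4].

### 2.1 Classes of kernels and processes

Fix an integer $s\ge1$, a smoothness $\gamma>2s$ and $L>0$, and set $q=2s-1$. On $[0,1]^2$ we also use the coordinates $z=(x+y)/2$ and $t=y-x$.

Let $\mathcal C$ consist of the covariance kernels $\Gamma=\Gamma_1+\Gamma_2$ with the following properties.

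- $\Gamma_1$ is symmetric, and its restriction to $T_u=\{x\le y\}$ lies in $\mathcal H(\gamma,L)$.
- For odd $k<q$, the one-sided derivative $\partial_t^k\Gamma_1$ vanishes on the diagonal.
- $\Gamma_2$ is the covariance kernel of a centered process in $\mathcal P(\gamma/2,L)$.

The second condition is empty for $s=1$. For $s\ge2$ it means that $s-1$ derivatives are taken for granted. The term $\Gamma_1$ covers kernels with a kink on the diagonal, such as that of Brownian motion. The term $\Gamma_2$ covers the smooth processes of the central limit theorem in [4]. Define

$$
D(z)=2(-1)^s\,\partial_t^q\Gamma_1\big|_{t=0+},\qquad \theta=\int_0^1D(z)\,dz. \tag{3}
$$

For $s=1$, $D$ is the difference of the two functions plotted in [4].

**Lemma 1 (Roughness).** *For $\Gamma\in\mathcal C$ the function $D$ is nonnegative and determined by $\Gamma$. The process is $s$ times differentiable in mean square if and only if $\theta=0$. If it is Gaussian, its paths lie in $C^s[0,1]$ with probability one if $\theta=0$, and with probability zero if $\theta>0$.*

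Thus the comparison of two functions reduces to a one-sided hypothesis on one number.

**Assumption 2 (Moments).** For fixed $0<\underline\sigma<\overline\sigma$ and $\kappa>105$, we have $\underline\sigma^2\le\mathbb E\varepsilon_{ij}^2\le\overline\sigma^2$ and $\mathbb E\varepsilon_{ij}^4\le\kappa\overline\sigma^4$. Further, $\mathbb E\lambda(Z)^8\le\kappa(\mathbb E\lambda(Z)^2)^4$ for all finite signed measures $\lambda$.

Here $105$ is the Gaussian value. The error variances are unknown and may depend on $j$.

Let $\mathcal M$ be the class of laws in (2) with $\Gamma\in\mathcal C$ which satisfy Assumption 2. Let $\mathcal G\subset\mathcal M$ be the subclass with Gaussian processes and errors. We write $\mathcal F$ for either class, $\mathcal F_0$ for its members with $\theta=0$, and

$$
\eta=4s+4\ \text{ if }\mathcal F=\mathcal G,\qquad \eta=4s+3\ \text{ if }\mathcal F=\mathcal M .
$$

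We also consider fractional alternatives. Let $R_a$ be the stationary Gaussian Matérn process with covariance

$$
K_a(t)=\int e^{i\omega t}f_a(\omega)\,d\omega,\qquad f_a(\omega)=(1+\omega^2)^{-(a+1)/2}.
$$

Its paths have every Hölder smoothness below $a/2$. Let $\mathcal F(a,r)$ consist of the laws obtained from a member of $\mathcal F_0$ by adding independent copies of $\sqrt r\,R_a$ to the $Z_i$. For $0<a<2s$ set

$$
\rho(a)=p^{-(\gamma-a)}+(np^2)^{-\frac{\gamma-a}{2\gamma+1}}+n^{-1/2}p^{-1+\frac{2a+1}{\eta}},\qquad \rho=\rho(q). \tag{4}
$$

For $s=1$, $\rho$ is the rate (1).

### 2.2 The test

Let $M$ be the largest integer strictly below $\gamma$, and let $\Pi$ be the polynomials of degree at most $M$. A *filter* on an interval is a finite signed measure on it which annihilates $\Pi$.

Let $\psi$ be the Legendre polynomial of degree $M+1$ on $[0,1)$, extended by zero. We scale it so that its $s$-fold antiderivative $\psi^{(-s)}$ has $L_2$-norm one. For an interval $J$ put $\psi_J(x)=|J|^{-1}\psi((x-\inf J)/|J|)$.

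Let $\nu$ give mass $x_j-x_{j-2}$ to $x_j$ for odd $j$, where $x_{-1}=x_0=0$. Let $\pi_J$ be the projection of $\psi_J$ onto $\Pi$ in $L_2(J,\nu)$. Then

$$
\lambda_J=(\psi_J-\pi_J)1_J\,\nu
$$

is a filter on $J$. Define $\lambda_J'$ in the same way from the even indices.

Divide $[0,1)$ into $1/h$ blocks $I=[z_I,z_I+h)$. Let $\mathcal J(I)$ consist of the dyadic subintervals of $I$ of lengths $2^{-j}h$, $0\le j\le j_0$. For a function $y$ on the design points set

$$
U(y)=h^{1-q}\sum_I\sum_{J\in\mathcal J(I)}c_J\,\lambda_J(y)\,\lambda_J'(y). \tag{5}
$$

In each block the coefficients have to solve

$$
\sum_{J\in\mathcal J(I)}c_J\iint |t|^k(z-z_I)^l\,\lambda_J(dx)\lambda_J'(dy)=2(-1)^sq!\,\frac{h^{q+l}}{l+1}\,1_{\{k=q\}} \tag{6}
$$

for all odd $k\ge q$ and all $l\ge0$ with $k+l\le M$. We take the solution closest in Euclidean norm to $c_J^*=2^{-j}Q_j$, where $|J|=2^{-j}h$ and

$$
Q(u)=\sum_{j\ge0}Q_ju^j=\prod_{k=q+1}^{M}\frac{u-2^{-k}}{2^{-q}-2^{-k}} .
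$$

**Lemma 2 (Weights).** *There are constants $j_0\ge M-q$ and $m_0$ with the following properties.*

*i) The $c_J^*$ solve (6) if $\lambda_J$ and $\lambda_J'$ are replaced by $\psi_J\,dx$.*

*ii) If $ph\ge m_0$, then (6) is solvable, $|c_J|+\|\lambda_J\|+\|\lambda_J'\|\le C$, and all atoms of the filters are at most $C/(ph)$ in absolute value.*

*iii) Rescale $I$ to $[0,1)$. Along any sequence of designs and blocks with $ph\to\infty$, we have $c_J\to c_J^*$, and both filters converge weakly to $\psi_J\,dx$.*

To remove the mean, let $N$ be the integer part of $n/2$ and put $U_i=U((Y_{2i,\cdot}-Y_{2i-1,\cdot})/\sqrt2)$. Set

$$
\hat\theta=\frac1N\sum_{i=1}^NU_i,\qquad \hat v^2=\frac1N\sum_{i=1}^N(U_i-\hat\theta)^2 .
$$

Let $1/h$ be the integer part of

$$
\min\Big\{p/m_0,\ \max\big((np^2)^{1/(2\gamma+1)},\,p^{2/\eta}\big)\Big\}. \tag{7}
$$

By Lemma 4 below, the bias of $\hat\theta$ is at most $B=C_BLh^{\gamma-q}$, where $C_B$ depends only on $s,\gamma,C_d$. Given a level $\delta\in(0,1/2)$, with $\Phi$ the standard normal distribution function, the test is

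$$
\varphi=1\big\{\hat\theta>B+\Phi^{-1}(1-\delta)\,\hat v/\sqrt N\big\}. \tag{8}
$$

### 2.3 Optimal rates of separation and of estimation

**Theorem 1 (Upper bounds).** *Let Assumption 1 hold and fix a compact set $A\subset(0,2s)$. There are $m_0,p_0,C$ such that the following holds for all $n\ge4$ and $p\ge p_0$.*

*i) For $P\in\mathcal F_0$ we have $P(\varphi=1)\le\delta+Cn^{-1/2}$.*

*ii) For $P\in\mathcal F$ with $\theta>0$ we have $P(\varphi=0)\le C(\rho^2/\theta^2+1/n)$.*

*iii) For $a\in A$, $r>0$ and $P\in\mathcal F(a,r)$ we have $P(\varphi=0)\le C(\rho(a)^2/r^2+1/n)$.*

**Remark 1 (A test which does not use $L$).** Suppose that $n\to\infty$, $m_0/p\le h\le Cp^{-2/\eta}$ and $np^2h^{2\gamma+1}\to0$. Such bandwidths exist if $p^{2\gamma-1}/n\to\infty$. The proof of part i) then shows that $\sqrt N\hat\theta/\hat v$ is asymptotically standard normal, uniformly over $\mathcal F_0$. So the ordinary one-sided $t$-test on the $U_i$ has asymptotically exact level.

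**Theorem 2 (Lower bounds).** *Let Assumption 1 hold, $0<a<2s$ and $\epsilon>0$. There is $c>0$ such that for all $n\ge1$, $p\ge2$ and $0<r\le c\rho(a)$ there are $P_0\in\mathcal F_0$ and $P_1\in\mathcal F(a,r)$ under which the laws of the data have total variation distance at most $\epsilon$. For $a=q$ one can take $P_1\in\mathcal F$, with $\theta=2\pi r$.*

**Corollary 3 (Separation rate).** *Let $n\to\infty$ and $p=p_n\ge p_0$, and consider testing $\mathcal F_0$ against $\{P\in\mathcal F:\theta\ge r_n\}$. If $r_n/\rho\to\infty$, the test (8) has asymptotic level $\delta$ and its power tends to one uniformly. If $r_n/\rho\to0$, every test of asymptotic level $\delta$ has minimal power at most $\delta+o(1)$. The same holds for the alternatives $\mathcal F(a,r_n)$, $a\in A$, with $\rho(a)$ in place of $\rho$.*

**Remark 2 (Regimes).** Let $s=1$. The discretization term in (1) dominates if $p\le n^{1/(2\gamma-1)}$. The rate is faster than $n^{-1/2}$ as soon as $p\gg n^{3/(4\gamma-4)}$. The last term dominates in $\mathcal M$ if $\gamma>3$ and $p\ge n^{7/(4\gamma-12)}$, and in $\mathcal G$ if $\gamma>7/2$ and $p\ge n^{4/(2\gamma-7)}$. In particular, Gaussian processes are not least favourable.

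**Remark 3 (Discussion of the lower bounds).** For the first two terms the alternative is simply $\sqrt rR_a$. These terms are therefore the cost of keeping the level over $\mathcal F_0$, and cannot be reduced by restricting the alternative further. For the last term the null process does not depend on $n$ or $p$. This term remains even if the law under the hypothesis is known.

**Theorem 4 (Estimation).** *Under Assumption 1, for $n\ge4$ and $p\ge p_0$,*

$$
\inf_{\tilde\theta}\sup_{P\in\mathcal F}\mathbb E_P|\tilde\theta-\theta|\asymp p^{-(\gamma-q)}+(np^2)^{-\frac{\gamma-q}{2\gamma+1}}+
\begin{cases}n^{-1/2}p^{-1/(4s)},&\mathcal F=\mathcal G,\\ n^{-1/2},&\mathcal F=\mathcal M.\end{cases}
$$

For $s=1$ the Gaussian term is the rate of [9] with $n$ replicates.

### 2.4 Asymptotic normality after testing

Inference after a preliminary test is typically invalidated by alternatives that are too small to be detected [14]. The next result shows that this does not happen here.

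Let $\alpha>s$, and let $\hat\mu^{(s)}(x)=\sum_jw_j(x)\bar Y_j$ be a linear estimator as in [4], with bandwidth $\ell$. That is, the weights reproduce the $s$th derivative of polynomials of degree below $\alpha$ and vanish for $|x_j-x|>\ell$. They are bounded by $C/(p\ell^{s+1})$ and are Lipschitz with constant $C/(p\ell^{s+2})$. We impose the conditions which make the bias and the observational errors negligible,

$$
\sqrt n\,\ell^{\alpha-s}\to0,\qquad \frac{\log(1/\ell)}{p\,\ell^{2s+1}}\to0. \tag{9}
$$

**Theorem 5 (Asymptotic normality).** *Let Assumption 1 and (9) hold, and let $\gamma\ge2s+1$. Let $P_n\in\mathcal G$ have means $\mu_n\in\mathcal H(\alpha,L)$ and kernels $\Gamma_n\to\Gamma$ pointwise. Suppose that $\liminf_nP_n(\varphi=0)>0$. Then $\partial_x^s\partial_y^s\Gamma$ exists and is continuous. Conditionally on $\{\varphi=0\}$, the process $\sqrt n(\hat\mu^{(s)}-\mu_n^{(s)})$ converges in distribution in $C[0,1]$ to the centered Gaussian process with this covariance kernel.*

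The paths may fail to be $s$ times differentiable under every $P_n$. Since every sequence in $\mathcal C$ has a convergent subsequence, the theorem covers arbitrary sequences of laws for which acceptance has non-vanishing probability.

### 2.5 Random designs

Now let curve $i$ be observed at its own points $x_{i1},\dots,x_{ip}$. These are drawn independently from a known density $g$ which is bounded and bounded away from zero, independently of processes and errors. We restrict $\mathcal F$ to identically distributed errors and to $\mu\in\mathcal H(\gamma/2,L)$. Set

$$
W(x,y)=h^{1-q}\sum_I\sum_{J\in\mathcal J(I)}c_J^*\psi_J(x)\psi_J(y),\qquad
\check\theta=\frac1{np(p-1)}\sum_{i=1}^n\sum_{j\ne k}\frac{W(x_{ij},x_{ik})}{g(x_{ij})g(x_{ik})}Y_{ij}Y_{ik},
$$

where $1/h$ is the integer part of the maximum in (7). Let $\check\rho$ be $\rho$ without its first term.

**Theorem 6 (Random design).** *For all $n\ge1$, $p\ge2$ and $P\in\mathcal F$,*

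$$
\mathbb E_P(\check\theta-\theta)^2\le C(\check\rho^2+\theta^2/n).
$$

*Hence the test $1\{\check\theta>K\check\rho\}$ has error probabilities at most $C(K^{-2}+n^{-1})$ for $\theta=0$ against $\theta\ge2K\check\rho$. Conversely, Theorem 2 holds for $a=q$ with $\check\rho$ in place of $\rho$.*

In particular, with two noisy observations per curve, differentiability can be tested at the optimal rate $n^{-(\gamma-1)/(2\gamma+1)}$.

## 3 Concluding remarks

Differentiability of the paths can be tested without estimating the covariance kernel or the error variances, and in dense designs at a rate faster than $n^{-1/2}$. For Gaussian data the test is sensitive enough to justify the central limit theorem of [4] whenever it accepts.

Our results determine rates, not sharp constants, and they concern one-dimensional domains and a given $\gamma$. We have not treated unknown design densities, nor extended Theorem 5 to non-Gaussian processes, for which the test is no longer independent of the estimator.

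## 4 Proofs for Section 2

### 4.1 Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* The function $\Gamma_1$ is even in $t$. By the definition of $\mathcal C$, all derivatives $\partial_z^l\partial_t^k\Gamma_1$ with $k+l\le q$ are continuous across the diagonal, except for $\partial_t^q\Gamma_1$, which jumps by $(-1)^sD$. We have $\partial_x=\partial_z/2-\partial_t$ and $\partial_y=\partial_z/2+\partial_t$. Hence $\partial_x^{s-1}\partial_y^s\Gamma_1(x,y)$ jumps by $D(y)$ as $x$ increases through $y$.

Since $\gamma/2>s$, the derivatives $\partial_x^i\partial_y^j\Gamma_2$ with $i,j\le s$ are Hölder continuous on the square. Therefore $\Lambda=\partial_x^s\partial_y^s\Gamma$, defined off the diagonal, extends to a symmetric Hölder continuous function on the square.

Let $\lambda$ be finitely supported and annihilate polynomials of degree below $s$. Its Peano kernel

$$
k_\lambda(x)=\frac1{(s-1)!}\int(y-x)_+^{s-1}\lambda(dy)
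$$

vanishes outside the convex hull of the support, and Taylor's formula gives $\lambda(F)=\int k_\lambda\,dF^{(s-1)}$. Applying this first in $y$ and then in $x$, we get for two such measures

$$
\operatorname{Cov}(\lambda(Z),\lambda'(Z))=\int Dk_\lambda k_{\lambda'}+\iint\Lambda(x,y)k_\lambda(x)k_{\lambda'}(y)\,dx\,dy. \tag{10}
$$

For the $s$th difference quotient with step $h$ at $x\in(0,1)$, the kernel is $h^{-1}k((\cdot-x)/h)$ with a fixed density $k$. So the variance of the quotient is $h^{-1}(D(x)\int k^2+o(1))$. This shows that $D\ge0$ and that $D$ is determined by $\Gamma$.

If $D(x)>0$, the variance diverges, which excludes mean square differentiability of order $s$. In the Gaussian case the modulus of the quotient tends to infinity in probability, so $P(Z\in C^s)=0$.

If $D\equiv0$, all $\partial_x^i\partial_y^j\Gamma$ with $i,j\le s$ exist and are continuous on the square. Then $Z^{(s)}$ exists in mean square and has covariance $\Lambda$. In the Gaussian case it has a continuous version by Kolmogorov's criterion, and integration shows that $Z\in C^s$ almost surely. ∎

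*Proof of Lemma 2.* Rescale $I$ to $[0,1)$ and write $e_J(G)=\iint G(x,y)\psi_J(x)\psi_J(y)\,dx\,dy$. For odd $k=2i-1\le M$, integrating by parts $i$ times in each variable gives

$$
\beta_k:=\iint|t|^k\psi(x)\psi(y)\,dx\,dy=2(-1)^ik!\int(\psi^{(-i)})^2\neq0 .
$$

There are no boundary terms because $\psi\perp\Pi$. In particular $\beta_q=2(-1)^sq!$.

i) For $\epsilon=2^{-j}$,

$$
\sum_{|J|=\epsilon}\epsilon\,e_J(|t|^kz^l)=\epsilon^k\iint|t|^k\psi(x)\psi(y)\Big[\epsilon^{l+1}\sum_{i=0}^{1/\epsilon-1}(i+z)^l\Big]dx\,dy .
$$

The bracket is a polynomial in $\epsilon$ of degree at most $l$ with constant term $1/(l+1)$. So the left side is a linear combination of $\epsilon^k,\dots,\epsilon^{k+l}$ in which $\epsilon^k$ has coefficient $\beta_k/(l+1)$. Multiplying by $Q_j$ and summing over $j$ replaces $\epsilon^i$ by $Q(2^{-i})$. This equals one for $i=q$ and zero for $q<i\le M$, which proves i).

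ii), iii) Let $\mathcal Q$ be the span of the functions $|t|^kz^l$ in (6). Let $0\ne G=\sum_k|t|^kG_k(z)\in\mathcal Q$, take the smallest $k$ with $G_k\ne0$, and choose $z_0$ with $G_k(z_0)\ne0$. As $J$ shrinks to $z_0$ we have $|J|^{-k}e_J(G)\to\beta_kG_k(z_0)\ne0$. Hence the $e_J$ separate the finite-dimensional space $\mathcal Q$, and for some $j_0$ those with $|J|\ge2^{-j_0}$ span its dual. In other words, the system in i) has full row rank.

After rescaling, $\nu$ has atoms at most $C/(ph)$, and its distribution function is within $C/(ph)$ of the identity. So as $ph\to\infty$, the Gram matrix of $\Pi$ in $L_2(J,\nu)$ converges to a nonsingular limit, and $\pi_J\to0$. This gives the claims on $\lambda_J$, and likewise those on $\lambda'_J$. The matrix of (6) then converges to a matrix of full row rank. Thus (6) is solvable for large $ph$, and the solution closest to $c^*$ converges to $c^*$. ∎

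### 4.2 Proof of Theorem 1

For a block $I$ put

$$
\theta_I=\int_ID,\qquad u_I=h^{q-1}\theta_I+h^{q+2}+h^\gamma,\qquad \Theta=\theta+h^2+h^{\gamma-q}.
$$

Note that $\sum_Iu_I=h^{q-1}\Theta$.

**Lemma 3.** *Let $\Gamma\in\mathcal C$, and let $\lambda,\lambda'$ be filters on blocks $I,I'$ with total variation at most one. Then*

$$
|\operatorname{Cov}(\lambda(Z),\lambda'(Z))|\le\begin{cases}Cu_I,&I=I',\\ Ch^\gamma,&I\ne I'.\end{cases}
$$

*Proof.* By Taylor's theorem, $|\lambda(F)|\le Ch^{\gamma/2}\|F\|_{\mathcal H,\gamma/2}$. So $\Gamma_2$ contributes at most $CLh^\gamma$.

If $I\ne I'$, the rectangle $I\times I'$ lies on one side of the diagonal. There $\Gamma_1$ is within $CLh^\gamma$ of a polynomial of degree $M$, which the filters annihilate.

If $I=I'$, expand $\Gamma_1$ on $T_u$ at $(z_I,z_I)$. By symmetry,

$$
\Gamma_1(x,y)=\sum_{k+l\le M}b_{kl}|t|^k(z-z_I)^l+O(Lh^\gamma)\qquad\text{on }I^2, \tag{11}
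$$

with $|b_{kl}|\le CL$. The terms with even $k$ are polynomials and are annihilated. Those with odd $k<q$ vanish, and those with $k\ge q+2$ are $O(h^{q+2})$.

For $k=q$, note that $D_I(z)=2(-1)^sq!\sum_lb_{ql}(z-z_I)^l$ is the Taylor polynomial of $D$. Hence $|D-D_I|\le CLh^{\gamma-q}$ on $I$. Since norms on $\Pi$ are equivalent and $D\ge0$,

$$
|b_{ql}|h^l\le Ch^{-1}\int_I|D_I|\le C(\theta_I/h+h^{\gamma-q}).
$$

So these terms are $O(u_I)$. ∎

**Lemma 4.** *Let $ph\ge m_0$ and $v=p^{-1}h^{-q-1/2}$. For $P\in\mathcal F$ we have $|\mathbb EU_1-\theta|\le C_BLh^{\gamma-q}$, $\operatorname{Var}U_1\ge cv^2$ and*

$$
\|U_1-\mathbb EU_1\|_4\le C(v+h^{\gamma-q})+C\begin{cases}h^{5/2}+(\sum_I\theta_I^2)^{1/2},&\mathcal F=\mathcal G,\\ h^2+\theta,&\mathcal F=\mathcal M.\end{cases} \tag{12}
$$

*Proof.* The normalized difference of two rows has the form $Z+\varepsilon$. It has the same covariances as a single row and satisfies Assumption 2 with $16\kappa$ in place of $\kappa$. Expanding the products in (5), write

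$$
U_1=U^{ZZ}+U^{Z\varepsilon}+U^{\varepsilon Z}+U^{\varepsilon\varepsilon}.
$$

*Bias.* The last three terms are centered, since $\lambda_J$ and $\lambda_J'$ have disjoint supports. By (6) and (11), block $I$ contributes $\int_ID_I+O(Lh^{1-q+\gamma})=\theta_I+O(Lh^{1-q+\gamma})$ to $\mathbb EU^{ZZ}$. Sum over the $1/h$ blocks.

*Errors.* For independent centered variables, $\|\sum_k\xi_k\|_4\le C(\sum_k\|\xi_k\|_4^2)^{1/2}$. By Lemma 2, $\lambda_J(\varepsilon)$ and $\lambda_J'(\varepsilon)$ therefore have $L_4$-norm at most $C(ph)^{-1/2}$. They are independent, and so are different blocks. Thus

$$
\|U^{\varepsilon\varepsilon}\|_4\le Ch^{1-q}h^{-1/2}(ph)^{-1}=Cv .
$$

Arguing in the same way conditionally on $Z$, and then using Lemma 3,

$$
\|U^{Z\varepsilon}\|_4\le Ch^{1-q}\Big(\frac1{ph}\sum_Iu_I\Big)^{1/2}=C(v\,h^{1/2}\Theta)^{1/2}\le C(v+h^{1/2}\Theta).
$$

The same bound holds for $U^{\varepsilon Z}$. Both are covered by (12), because $h^{1/2}\theta\le(\sum_I\theta_I^2)^{1/2}\le\theta$.

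*Processes.* In $\mathcal M$ we have $\|\lambda_J(Z)\lambda_J'(Z)\|_4\le\|\lambda_J(Z)\|_8\|\lambda_J'(Z)\|_8\le Cu_I$, so that $\|U^{ZZ}\|_4\le C\Theta$. In $\mathcal G$, Isserlis' formula and Lemma 3 give

$$
\operatorname{Var}U^{ZZ}\le Ch^{2-2q}\Big(\sum_Iu_I^2+h^{2\gamma-2}\Big)\le C\Big(\sum_I\theta_I^2+h^5+h^{2(\gamma-q)}\Big).
$$

The $L_4$- and $L_2$-norms of a centered Gaussian quadratic form are equivalent. This proves (12).

*Lower bound on the variance.* Write $U^{\varepsilon\varepsilon}=\sum a_{jk}\varepsilon_j\varepsilon_k$, with $j$ odd and $k$ even. It is uncorrelated with the other three terms, so $\operatorname{Var}U_1\ge\underline\sigma^4\sum a_{jk}^2$. Equation (6) with $k=q$ and $l=0$ shows that $\sum|a_{jk}|\ge ch^{1-q}$ within each block. A block contains at most $C(ph)^2$ pairs. The Cauchy–Schwarz inequality gives $\sum a_{jk}^2\ge ch^{1-2q}(ph)^{-2}=cv^2$. ∎

*Proof of Theorem 1.* Let $h_1=(np^2)^{-1/(2\gamma+1)}$ and $h_2=p^{-2/\eta}$, so that $h\asymp\max\{1/p,\min(h_1,h_2)\}$. Put $\tau=5/2$ for $\mathcal G$ and $\tau=2$ for $\mathcal M$. Then $\eta=2\tau+2q+1$.

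Since $h\le Ch_2$ and $h\le Cp^{-2/(2\gamma+1)}$, we have $h^\tau+h^{\gamma-q}\le Cv$. Lemma 4 therefore gives

$$
\|U_1-\mathbb EU_1\|_4\le C(v+\theta). \tag{13}
$$

Further, from $\min(h_1,h_2)\le h\le C\max(1/p,h_1)$ we obtain

$$
h^{q-a}(B+v/\sqrt n)\le C\big(h^{\gamma-a}+n^{-1/2}p^{-1}h^{-a-1/2}\big)\le C\rho(a). \tag{14}
$$

i) If $\theta=0$, then by (13) and Lemma 4 the standardized third absolute moment $m_3$ of $U_1$ is bounded. By the Berry–Esseen theorem for Student's statistic [2], the Kolmogorov distance between the law of $\sqrt N(\hat\theta-\mathbb EU_1)/\hat v$ and the standard normal law is at most $Cm_3N^{-1/2}$. Since $\mathbb EU_1\le B$, the claim follows. For Remark 1, note in addition that $\sqrt NB/v\le C(np^2h^{2\gamma+1})^{1/2}$.

ii) Suppose that $\mathbb EU_1\ge\vartheta-B$ for some $\vartheta\ge4B$. Acceptance then implies

$$
|\hat\theta-\mathbb EU_1|+\Phi^{-1}(1-\delta)\hat v/\sqrt N\ge\vartheta/2 .
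$$

By Markov's inequality,

$$
P(\varphi=0)\le C\,\frac{B^2+\operatorname{Var}(U_1)/n}{\vartheta^2}, \tag{15}
$$

and this bound is trivial for $0<\vartheta<4B$. Take $\vartheta=\theta$ and use (13) and (14).

iii) Rescale a block to $[0,1)$, and let a hat denote the Fourier transform of a rescaled filter. Then

$$
\mathbb E\,\lambda_J(R_a)\lambda_J'(R_a)=h^a\int\hat\lambda_J(\omega)\overline{\hat\lambda_J'(\omega)}\,(h^2+\omega^2)^{-(a+1)/2}d\omega .
$$

Both transforms are bounded by $C\min(1,|\omega|^{M+1})$. In particular, the filtered values of $R_a$ have variance at most $Ch^a$. By Lemma 2 iii) and dominated convergence, as $ph\to\infty$ and $h\to0$,

$$
h^{q-a}\,\mathbb EU(R_a)\to Q(2^{-a})\int|\hat\psi(\omega)|^2|\omega|^{-a-1}d\omega ,
$$

uniformly in $a\in A$. Since $a<q+1$, every factor of $Q(2^{-a})$ is positive. For sufficiently large $m_0$ and $p_0$ we thus have $\mathbb EU(R_a)\ge c_Ah^{a-q}$ with $c_A>0$.

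Put $\vartheta=c_Arh^{a-q}$. A differenced row is $Y^0+\sqrt rR_a$, where $Y^0$ comes from $\mathcal F_0$ and is independent of $R_a$. Hence $\mathbb EU_1\ge\vartheta-B$. Further, $\operatorname{Var}U(Y^0)\le Cv^2$ and $\|rU(R_a)\|_2\le C\vartheta$. By independence and Lemma 3, the first of the two mixed terms has variance at most

$$
Ch^{2-2q}rh^a\sum_{J,J'}|\operatorname{Cov}(\lambda_J(Y^0),\lambda_{J'}(Y^0))|\le C\vartheta\big(h^3+h^{\gamma-q}+p^{-1}h^{-q}\big)\le C\vartheta v ,
$$

and the same holds for the second. So $\operatorname{Var}U_1\le C(v^2+\vartheta^2)$. Now apply (15) and (14). ∎

### 4.3 Proofs of Theorems 2 and 4

We use two hypotheses with $\mu=0$ and Gaussian errors; see [17, Chapter 2]. The errors have variance $\underline\sigma^2$ unless stated otherwise. Let $H$ be the Hellinger distance between the laws of one row. The total variation distance for $n$ rows is at most $\sqrt nH$.

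For Gaussian laws with a common mean and covariances $\Sigma_0,\Sigma_1\succeq\underline\sigma^2\mathrm{Id}$, put $\Delta=\Sigma_1-\Sigma_0$. Bounding $H^2$ by the symmetrized Kullback–Leibler divergence gives

$$
H^2\le\tfrac12\operatorname{tr}(\Sigma_0^{-1}\Delta\Sigma_1^{-1}\Delta)\le C\sum_{j,k}\Delta_{jk}^2 . \tag{16}
$$

For odd $a$, the kernel $K_a(t)$ is $e^{-|t|}$ times a polynomial in $|t|$. It has $a-1$ continuous derivatives, and $(1-\partial_t^2)^{(a+1)/2}K_a$ is $2\pi$ times the Dirac measure. Hence $rK_q\in\mathcal C$ for small $r$, with $D\equiv2\pi r$. Likewise $rK_{q+2}\in\mathcal C$ for small $r$, with $D\equiv0$.

Given $h\in(0,1]$, split $R_a=R^-+R^+$ into independent parts with spectra in $\{|\omega|\le1/h\}$ and $\{|\omega|>1/h\}$. Their covariances satisfy

$$
\|K^-\|_{\mathcal H,\gamma}\le C\int_{|\omega|\le1/h}(1+|\omega|)^\gamma f_a\le Ch^{a-\gamma},\qquad |K^+(t)|\le Ch^a\min(1,h/|t|). \tag{17}
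$$

The last bound uses the second mean value theorem, since $f_a$ decreases on $(0,\infty)$. From $\sum_{l\ge1}\min(1,y/l)^2\le2y$ and Assumption 1 it follows that

$$
\sum_{j\ne k}K^+(x_j-x_k)^2\le Cp^2h^{2a+1}. \tag{18}
$$

If $ph\ge1$, the terms with $j=k$ may be included.

*Proof of Theorem 2.* It suffices to treat each of the three terms of (4) separately, for all $r$ up to a small multiple of that term.

*First term.* Take $h=1/p$. Let $\chi_j$ be translates of a smooth bump of width $c/p$, with disjoint supports and $\chi_j(x_k)=1_{\{j=k\}}$. The process

$$
Z^0=\sqrt r\Big(R^-+\sum_jR^+(x_j)\chi_j\Big)
$$

agrees with $\sqrt rR_a$ at all design points. Its covariance is smooth on the square, so that $D\equiv0$. By (17), its Hölder norm is at most $Crp^{\gamma-a}\le L$. So $Z^0$ defines a member of $\mathcal F_0$ under which the data have the same law as under $\sqrt rR_a$.

*Second term.* Take $h=h_1$ and $r\le ch^{\gamma-a}$. Under $P_1$ the process is $\sqrt rR_a$. Under $P_0$ it is $\sqrt rR^-$, and the error variance is $\underline\sigma^2+rK^+(0)$. For small $c$, (17) shows that $P_0\in\mathcal F_0$. The two covariance matrices have equal diagonals. By (16) and (18),

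$$
nH^2\le Cnr^2p^2h^{2a+1}\le Cc^2 .
$$

*Third term.* Put $b=q+2$, and choose $c_0>0$ such that $c_0K_b$ has Hölder norm at most $L/2$ on $T_u$. We construct a process $Z^0$ with covariance $c_0K_b$ and compare it with $Z^0+\sqrt rR_a$. It suffices to show that for some $h\asymp h_2$,

$$
H^2\le Cr^2p^2h^{2a+1}. \tag{19}
$$

We will have $ph\ge1$. Conditioning on $Z^0+\sqrt rR^-$ and using (16) and (18), we see that adding $\sqrt rR^+$ obeys the bound (19). By the triangle inequality it remains to compare $Z^0$ with $Z^0+\sqrt rR^-$.

*The class $\mathcal G$.* Let $Z^0=\sqrt{c_0}R_b$ and $ph^{b+1}=1$, so that $h=h_2$. Let $G$ be the covariance matrix of $Z^0$ at the design points, and $\Sigma_0=G+\underline\sigma^2\mathrm{Id}$. Comparing spectral densities gives $0\preceq\Delta\preceq\epsilon_0G$ with $\epsilon_0=Crh^{a-b}$. The first inequality in (16) yields

$$
H^2\le\tfrac12\operatorname{tr}\big((\Sigma_0^{-1}\Delta)^2\big)\le\tfrac12\epsilon_0^2\operatorname{tr}(\Sigma_0^{-1}G).
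$$

Approximate $R_b$ by its Taylor polynomials of degree $(b-1)/2$ on $\lceil1/h\rceil$ intervals of equal length. At each point the mean square error is at most

$$
C\int\min(|h\omega|^{b+1},|h\omega|^{b-1})\,|\omega|^{-b-1}d\omega\le Ch^b .
$$

The approximation takes values in a fixed space of dimension at most $C/h$. So apart from the largest $C/h$, the eigenvalues of $G$ sum to at most $Cph^b=C/h$. Therefore $\operatorname{tr}(\Sigma_0^{-1}G)\le C/h$ and

$$
H^2\le Cr^2h^{2a-2b-1}=Cr^2p^2h^{2a+1}.
$$

*The class $\mathcal M$.* Consider the frequency bands $F_0=\{|\omega|\le1\}$ and $F_j=\{2^{j-1}<|\omega|\le2^j\}$, $j\ge1$. Let $V_0,V_1,\dots$ be independent with density $2\sin^2(\pi x)$ on $[0,1]$. Choose $c_1\in(0,1)$ with $105(1+2c_1)^4\le\kappa$, and put $d_j=c_0c_1(1+4^j)^{(a-b)/2}$.

Given $(V_j)$, let $Z^0$ be the stationary Gaussian process with spectral density

$$
c_0f_b+\sum_{j\ge0}d_j(V_j-\tfrac12)f_a1_{F_j}.
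$$

This lies between $(1-c_1)c_0f_b$ and $(1+c_1)c_0f_b$, and has expectation $c_0f_b$. So $Z^0$ has covariance $c_0K_b$. Every conditional variance is at most $1+c_1$ times the unconditional one. Hence Assumption 2 holds, also after adding $\sqrt rR_a$.

Take $h=2^{-m}\in[h_2,2h_2)$. In law, adding $\sqrt rR^-$ is the same as replacing $V_j$ by $V_j+r/d_j$ for $j\le m$. The square root of the density of $V_j$ is Lipschitz on $\mathbb R$ and compactly supported. By data processing,

$$
H^2\le C\sum_{j\le m}r^2/d_j^2\le Cr^2h^{2a-2b}.
$$

Here $\eta=2b+1$, so that $h^{-2b-1}\asymp p^2$. This proves (19).

Finally let $a=q$. In all three constructions, for small $r$ the alternative lies in $\mathcal F$ and has $\theta=2\pi r$. ∎

*Proof of Theorem 4.* For the upper bound use (7) with $\eta-4$ in place of $\eta$. Since $\theta_I\le Ch$, the last term in (12) is at most $Ch^{\tau-2}\le Cv$. So $\mathbb E|\hat\theta-\theta|\le B+Cv/\sqrt n$. As in (14), this is at most a constant times $\rho$ with $\eta-4$ in place of $\eta$, which is the stated rate.

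The first two terms of the lower bound follow from Theorem 2. For the third term in $\mathcal G$, repeat the Gaussian argument for (19) with $a=b=q$ and $h=p^{-1/(2s)}$. The values of $\theta$ differ by $2\pi r$, and $nH^2\le Cnr^2/h$. This is small for $r=cn^{-1/2}p^{-1/(4s)}$.

In $\mathcal M$, take $Z=\{c_0(1+c_1V_0)\}^{1/2}R_q$ with small $c_0$, and shift $V_0$ by $cn^{-1/2}$. This changes $\theta$ by a multiple of $n^{-1/2}$, while $nH^2\le Cc^2$. ∎

### 4.4 Proof of Theorem 5

The rows are Gaussian, so their differences are independent of $(\bar Y_j)$. Conditioning on $\{\varphi=0\}$ therefore has no effect on the law of the estimator.

By [4, Section 5.1], the bias of $\hat\mu^{(s)}$ is uniformly $O(\ell^{\alpha-s})$, and the contribution of the errors has expected supremum $O(\{\log(1/\ell)/(np\ell^{2s+1})\}^{1/2})$. Both are $o(n^{-1/2})$ by (9). It remains to treat the Gaussian process $G_n(x)=\sum_jw_j(x)Z(x_j)$, where $Z$ has kernel $\Gamma_n$.

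*Undetected roughness is small.* By Theorem 1 ii), $\theta_n=O(\rho)$. For $\gamma\ge2s+1$, each term of $\rho$ is at most $p^{-4/(4s+3)}$. Moreover, $D_n$ has a Lipschitz derivative. Linear approximation on intervals of length $u\le1$ gives $\|D_n\|_\infty\le C(\theta_n/u+u^2)$, and hence $\|D_n\|_\infty\le C\theta_n^{2/3}$. By (9), eventually $p^{-1}\le\ell^{2s+1}$. Thus

$$
\|D_n\|_\infty=O\big(\ell^{8(2s+1)/(12s+9)}\big)=O(\ell^{8/7}).
$$

*Covariances.* The Peano kernel of $\sum_jw_j(x)\delta_{x_j}$ has integral one, is supported in $[x-\ell,x+\ell]$, and is bounded by $C/\ell$. The functions $\Lambda_n$ are uniformly Hölder continuous of order $1/2$. So by (10), uniformly in $x$ and $y$,

$$
\operatorname{Cov}(G_n(x),G_n(y))=\Lambda_n(x,y)+O(\ell^{1/7}). \tag{20}
$$

By the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which $\Gamma_{1,n}$ converges in $C^{2s}(T_u)$, and the $\partial_x^i\partial_y^j\Gamma_{2,n}$ with $i,j\le s$ converge uniformly. The limit has $D\equiv0$. As in the proof of Lemma 1, $\partial_x^s\partial_y^s\Gamma$ then exists and is continuous, and it is the uniform limit of $\Lambda_n$. This gives convergence of the finite-dimensional distributions.

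*Tightness.* By (20) and the Lipschitz property of the weights, with a constant depending on the sequence,

$$
\mathbb E(G_n(x)-G_n(y))^2\le C\min\big\{|x-y|^{1/2}+\ell^{1/7},\ |x-y|^2\ell^{-2s-2}\big\}.
$$

Use the second bound if $|x-y|\le\ell^{2s+2}$ and the first otherwise. The right side is then at most $C|x-y|^{1/(14s+14)}$. Since $G_n$ is Gaussian, Kolmogorov's criterion gives tightness in $C[0,1]$. ∎

### 4.5 Proof of Theorem 6

Write $\check\theta=n^{-1}\sum_i\check U_i$. Put $X=\mu+Z$ and $X_J=\int\psi_JX=\mu_J+Z_J$, so that $|\mu_J|\le Ch^{\gamma/2}$. Then

$$
\mathbb E[\check U_1\mid Z]=h^{1-q}\sum_I\sum_{J\in\mathcal J(I)}c_J^*\big(Z_J^2+2\mu_JZ_J+\mu_J^2\big).
$$

By Lemma 2 i), the part with $Z_J^2$ obeys the bounds for $U^{ZZ}$ in the proof of Lemma 4, without any restriction on $ph$. The part with $\mu_J^2$ is $O(h^{\gamma-q})$. The mixed part is centered, and by Lemma 3 its variance is at most

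$$
Ch^{2-2q+\gamma}(h^{q-1}\Theta+h^{\gamma-2})\le C(h^2\Theta^2+h^{2(\gamma-q)}).
$$

Given $Z$, the variable $\check U_1$ is a U-statistic of order two. With $m(x)=1+X(x)^2$, Hoeffding's variance formula [7] gives

$$
\operatorname{Var}(\check U_1\mid Z)\le\frac Cp\int\Big(\int W(x,y)X(y)\,dy\Big)^2m(x)\,dx+\frac C{p^2}\iint W(x,y)^2m(x)m(y)\,dx\,dy .
$$

For $x\in I$ the inner integral is at most $Ch^{-q}\sum_{J\in\mathcal J(I)}|X_J|$ in absolute value. Further, $|W|\le Ch^{-1-q}$, and $W$ is supported on a set of area $h$. The Cauchy–Schwarz inequality, Assumption 2 and Lemma 3 yield

$$
\mathbb E\operatorname{Var}(\check U_1\mid Z)\le C\Big(p^{-1}h^{1-2q}\sum_Iu_I+v^2\Big)\le C(v^2+h\Theta^2).
$$

As for (13), we conclude that $\operatorname{Var}\check U_1\le C(v^2+\theta^2)$, and the bias is $O(h^{\gamma-q})$. Now $h\asymp\min(h_1,h_2)$ gives the bound on the mean squared error. The error probabilities follow from Markov's inequality.

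For the lower bound, the squared Hellinger distance is the expectation of its conditional version given the design. By (17), inequality (18) holds in expectation, since $g$ is bounded. The arguments for the second and third terms in Theorem 2 use the design only through (18), so they apply unchanged. ∎
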